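\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Half Bids in the Strategic Pandora Box:\\
A Short Proof of the Revenue Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Strategic Pandora models an engine that must choose which conditional
transactions to evaluate when agents disagree about their chances of success.
Sompolinsky, Newman, Wang, and Parkes showed that, with enough competition,
qualifying pure equilibria of their mechanisms RW and RWSP collect a constant
share of the dynamic No-Betting Revenue benchmark. We prove both guarantees by
one short argument. A geometric series shows that some competitor has low
utility, and that competitor would gain by reporting half of its belief on one
box unless revenue is already high. For RW we recover the original coefficient.
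For RWSP the dependence on the discount factor improves from $(1-\delta)^3$ to
$(1-\delta)^2$, and fewer competitors are needed.

\section{Introduction}

The crypto crash of October 10, 2025 reportedly wiped out more than \$19 billion
of leveraged positions. Sompolinsky, Newman, Wang, and Parkes (2026), henceforth
SNWP, use this episode to argue for engines that store conditional instructions
and act on them while their owners are away. Checking a condition takes time,
so such an engine must decide what to check first. SNWP sell this priority
through two mechanisms: RW, for publicly known values, and RWSP, for reported
values. Their main result, Theorems~2 and~5 of their paper, is that competition
forces each mechanism to earn a fraction of the optimal admissible revenue that
does not depend on the number of conditions.

\subsection{Existing approaches}

We know of no proof other than that of SNWP, who treat the two mechanisms
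separately. For RW (their Appendix~C), they bound search values by Weitzman
indices through backward induction. They then analyze a threshold deviation by
an agent with no role in a prefix of the order, and choose the length of the
prefix.

For RWSP (their Appendices~G and~H), they pass through mixed equilibria. They
track the probability that an agent is pivotal for the second price, integrate
over a continuum of threshold deviations, and define a constant by a constrained
minimization. They then bound utilities by order statistics of head and tail
values, and tune the prefix length jointly with the number of competitors.

\subsection{Our contributions}

\begin{itemize}
\item We give one proof for both mechanisms, contained in full in Appendix~A.
It measures each agent by its best product of probability and value, in place of
an index or a search value. On this scale the benchmark and the agents'
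utilities are bounded by the same geometric series, and the familiar half bid is
the only deviation needed. There is no induction, integration, or choice of
prefix, and the optimality of Weitzman's order is never used.

\item We let the deviator report a value just below the current second price.
It then holds the price up without becoming liable to pay it. Pivotal agents
need no separate treatment, and RWSP takes only three sentences more than RW.

\item The shorter proof gives a stronger theorem for RWSP. It saves a factor
$1-\delta$, needs fewer competitors, and allows boundary reports. For both
mechanisms it allows any tie rule.
\end{itemize}

\section{Strategic Pandora, RW, and RWSP}

The model and benchmark in this section and the next are those of SNWP.

\subsection{Boxes, agents, and reports}

There are $M$ boxes and finitely many agents. Agent $i$ believes that the boxes
succeed independently, box $j$ with probability $p_i^j\in(0,1)$, and it values
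the execution of box $j$ at $v_i^j\ge0$. With \emph{known values}, $v_i^j=v_j>0$
is common and public, and the agent submits probability reports
$q_i^j\in[0,1]$. With \emph{reported values}, it also submits value reports
$b_i^j\ge0$. Write $\overline p_j=\max_ip_i^j$, $\underline p_j=\min_ip_i^j$,
and $\overline v_j=\max_iv_i^j$.

Boxes are opened one at a time until one succeeds. Payoffs at position $t$ are
multiplied by $\delta^{t-1}$, where $0<\delta<1$. Put
\[
  d:=1-\delta,\qquad
  G:=\sum_{t=1}^M\delta^{t-1}<\frac1d,\qquad
  z(q,y):=\frac{qy}{d+\delta q}.
\]
The index $z$ is nondecreasing in $q\in[0,1]$ and in $y\ge0$. Its denominator
lies in $[d,1]$, so
\[
  qy\le z(q,y)\le qy/d. \tag{INDEX}
\]

\subsection{The two mechanisms}

Both mechanisms fit the following description. Ties may be broken by any rule.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\textbf{RW and RWSP}
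\begin{enumerate}
\item \textbf{Roles.} The \emph{reader} $r(j)$ of box $j$ is an agent with the
largest probability report, denoted $\widehat q_j$. In RW, the \emph{writer}
$w(j)$ is the reader and the \emph{price} is $y_j=v_j$. In RWSP, the writer is
an agent with the largest value report, and $y_j$ is the second-largest value
report, counted with multiplicity.
\item \textbf{Order.} Boxes are arranged by decreasing $z(\widehat q_j,y_j)$.
Let $t(j)$ be the position of $j$, and write $k\prec j$ if $t(k)<t(j)$.
\item \textbf{Charges.} The reader of $j$ pays $D_j\widehat q_jy_j$ in advance.
Here $D_j=\delta^{t(j)-1}\prod_{k\prec j}(1-\widehat q_k)$ in RW, and
$D_j=\delta^{t(j)-1}\prod_{k\prec j}(1-q_{r(j)}^k)$ in RWSP.
\item \textbf{Execution.} If $j$ is the first success, its writer obtains
$v_{w(j)}^j$ and pays $y_j$ to its reader.
\end{enumerate}
\end{minipage}}

\medskip
Let $c_i\ge0$ be the total charge to agent $i$, and let $R=\sum_ic_i$ be the
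revenue. When box $j$ is executed, agent $i$ receives
\[
  e_{ij}:=\mathbf 1_{\{i=r(j)\}}\,y_j+\mathbf 1_{\{i=w(j)\}}\,(v_i^j-y_j).
\]
Its utility, computed under its own belief, is therefore
\[
  u_i=\sum_j\delta^{t(j)-1}\Bigl(\prod_{k\prec j}(1-p_i^k)\Bigr)p_i^je_{ij}-c_i.
  \tag{UTIL}
\]
A report profile is a \emph{pure equilibrium} if no agent can raise its utility
by changing its own reports.

\section{The Dynamic No-Betting Revenue Benchmark}

Agents who disagree will pay to bet against each other, so participation alone
places no limit on revenue. The benchmark counts only revenue that allocated
value can justify.

An outcome of a general mechanism opens some or all of the boxes in some order
and stops at the first success. If that box is $j$, the value allocated is at
most $\overline v_j$. Agent $i$ pays $c_i$ in advance, and transfers among the
agents sum to zero at every position in every state. Let $U_{i,t}$ be the
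discounted payoff of agent $i$ at position $t$, including transfers; it is zero
if the position is not reached. Let $\mathcal P$ be the set of product priors
under which each box $j$ has success probability in
$[\underline p_j,\overline p_j]$.

The outcome satisfies \textbf{dynamic NBR} if its revenue $R=\sum_ic_i$ is
deterministic and nonnegative, each agent has nonnegative utility under its own
belief, and
\[
  R\le\sum_t\sup_{\nu\in\mathcal P}\mathbb E_\nu\Bigl[\sum_iU_{i,t}\Bigr].
  \tag{CERT}
\]
At a given type profile, $\OPT$ is the supremum of revenue over all mechanisms
and all their pure equilibria whose outcomes satisfy dynamic NBR. It is written
$\OPT_{\mathrm{DNBR}}$ for known values and $\OPT_{\mathrm{RV\text{-}DNBR}}$ for
reported values.

\section{Revenue Guarantees from a Half Bid}

Fix $0<\alpha,\beta\le1$. The types have \textbf{constant probability
competition} $(\mathrm{PC}\text{-}K)$ if, for each box $j$, at least $K$ agents
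have $p_i^j\ge\alpha\overline p_j$. Our only other hypothesis is that prices are
not too low and that writers can afford them:
\[
  \beta\overline v_j\le y_j\le v_{w(j)}^j\qquad\text{for every box }j.
  \tag{PRICE}
\]

\noindent\textbf{Theorem 1} (Common comparison). \emph{Assume
$(\mathrm{PC}\text{-}K)$ with $K\ge2/(\beta d)$. At any pure equilibrium of RW
or RWSP where \textup{(PRICE)} holds,}
\[
  R\ge\frac{\alpha\beta d}{2G}\OPT\ge\frac{\alpha\beta(1-\delta)^2}{2}\OPT.
\]

Appendix~A gives the proof. Its unit of account is
\[
  V_i:=\max_jp_i^j\overline v_j,\qquad
  V:=\max_iV_i=\max_j\overline p_j\overline v_j.
\]
Position $t$ adds at most $\delta^{t-1}V$ to the benchmark, and at most
$\delta^{t-1}$ to the sum of the ratios $u_i/V_i$. So $\OPT\le GV$, and one of
the $K$ competitors has $u_h<\beta V_h/2$. That agent would do better by
reporting half of its belief on its best box, if this put the box first. Some
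box must therefore have a high index already, and then the first charge alone
supplies the revenue.

\subsection{Known box values}

In RW, $y_j=v_{w(j)}^j=\overline v_j$, so (PRICE) always holds with $\beta=1$.
Theorem~1 thus gives Theorem~2 of SNWP, without its restriction on the tie rule.

\medskip\noindent\textbf{Corollary 2} (Known values). \emph{Let
$K_0=\lceil2/(1-\delta)\rceil$. Under $(\mathrm{PC}\text{-}K_0)$, each pure
equilibrium of RW has revenue}
\[
  R\ge\frac{\alpha(1-\delta)^2}{2}\OPT_{\mathrm{DNBR}}.
\]

The coefficient here and the finite-horizon coefficient in Theorem~1 are those
of SNWP's (C.13). Their explicit depth grows as $d^{-1}\log(1/d)$ when $d\to0$.
It can be smaller than ours for moderate $\delta$, and a remark in Appendix~A
shows that our proof also works at their depth.

\subsection{Reported values}

SNWP make two further assumptions for RWSP. \textbf{Qualified value competition}
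says that on each box $j$ at least two agents have
$v_i^j\ge\beta\overline v_j$. \textbf{Writer-allocation Envy-Free} says that
$v_i^j\le y_j\le v_{w(j)}^j$ for each $j$ and each $i\ne w(j)$. One of the two
high-value agents is not the writer, so $y_j\ge\beta\overline v_j$ and (PRICE)
holds.

\medskip\noindent\textbf{Corollary 3} (Reported values). \emph{Let
$K_0=\lceil2/(\beta(1-\delta))\rceil$. Under $(\mathrm{PC}\text{-}K_0)$ and
qualified value competition, each writer-allocation Envy-Free pure equilibrium
of RWSP has revenue}
\[
  R\ge\frac{\alpha\beta(1-\delta)^2}{2}\OPT_{\mathrm{RV\text{-}DNBR}}.
\]

This implies Theorem~5 of SNWP, whose explicit coefficient is at most
$\alpha\beta(1-\delta)^3/4$ and whose explicit depth is at least
$16/(\alpha\beta(1-\delta))$. For $\alpha=\beta=1/2$ and $\delta=0.9$, their
(H.2) asks for more than $35{,}000$ competitors, and Corollary~3 asks for $40$.

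\paragraph{Why the deviator keeps a value report.}
Suppose that the value reports on a box are $15$, $12$, and $0$, and that the
agent reporting $12$ wants to become the reader. In SNWP's deviations it would
report value zero. The price would then fall to zero and the reader role would
be worthless, which is why their proof must account for pivotal agents. A report
of $11.9$ keeps nearly the whole price and still leaves another agent as the
writer. A report of this kind is available to every agent whenever the price is
positive.

\subsection{Scope of the guarantees}

The corollaries, like the original theorems, concern equilibria that exist and
do not assert existence. Two supplements are not needed for their proof.
Appendix~B checks that the equilibria they cover satisfy dynamic NBR themselves.
Appendix~C extends the bound to mixed equilibria. We do not reprove SNWP's
Theorems~3 and~4, which establish membership without Envy-Free.

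\section{Related Work}

\paragraph{Strategic Pandora.}
The index comes from Weitzman (1979). SNWP's benchmark adapts the no-betting
criterion of Gilboa, Samuelson, and Schmeidler (2014). Besides the model, we
take several ideas from SNWP and prove them again here. These are the
position-by-position cap on the benchmark (their Appendix~B), the bound on all
indices by the first charge (their (C.3)), and the deviation to an agent's own
best box (their Lemma~C.1). They also sum normalized utilities in their (D.4),
using indices and a prefix. Products of probability and value appear in their
randomized deviation (G.8)--(G.9), which their proof of Theorem~5 does not use.
Our Appendix~B is their certificate argument (F.7). What we add is the use of
the single scale $V_i$ throughout, the value report just below the price, and
the resulting common proof.

\paragraph{Half bids and equilibrium guarantees.}
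Bidding half of one's value is a standard deviation in price-of-anarchy proofs.
See Lucier and Paes Leme (2011), and the survey of Roughgarden, Syrgkanis, and
Tardos (2017, Sections~2--3), where a bidder bids half on one item and zero on
the rest. Hartline, Hoy, and Taggart (2014) isolate the principle that a bidder
has either high utility or a high threshold, and that high thresholds imply high
revenue. Our Lemma~A.1 is an instance of it. Feldman, Lucier, and Nisan (2016)
bound the revenue of a single-item first-price auction by comparing the average
utility of symmetric bidders with the utility of a deviation.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Feldman, Michal, Brendan Lucier, and Noam Nisan. 2016. ``Correlated and Coarse
Equilibria of Single-Item Auctions.'' arXiv:1601.07702.

Gilboa, Itzhak, Larry Samuelson, and David Schmeidler. 2014.
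``No-Betting-Pareto Dominance.'' \emph{Econometrica} 82 (4): 1405--42.

Hartline, Jason, Darrell Hoy, and Sam Taggart. 2014. ``Price of Anarchy for
Auction Revenue.'' In \emph{Proc.\ 15th ACM Conference on Economics and
Computation (EC)}, 693--710. arXiv:1404.5943.

Lucier, Brendan, and Renato Paes Leme. 2011. ``GSP Auctions with Correlated
Types.'' In \emph{Proc.\ 12th ACM Conference on Electronic Commerce (EC)}.

Roughgarden, Tim, Vasilis Syrgkanis, and \'Eva Tardos. 2017. ``The Price of
Anarchy in Auctions.'' \emph{Journal of Artificial Intelligence Research} 59:
59--101. arXiv:1607.07684.

Sompolinsky, Yonatan, Ori Newman, Xintong Wang, and David Parkes. 2026.
``Opening the Strategic Pandora Box: Conditional Transaction Mechanisms.''
arXiv:2609.12197.

Weitzman, Martin L. 1979. ``Optimal Search for the Best Alternative.''
\emph{Econometrica} 47 (3): 641--54.
\par\endgroup

\clearpage
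\section*{Appendices}

\section*{Appendix A: Pure Revenue for Both Mechanisms}

\textbf{Theorem 1} (Common comparison). \emph{Assume $(\mathrm{PC}\text{-}K)$
with $K\ge2/(\beta d)$. At any pure equilibrium of RW or RWSP where
\textup{(PRICE)} holds,}
\[
  R\ge\frac{\alpha\beta d}{2G}\OPT\ge\frac{\alpha\beta(1-\delta)^2}{2}\OPT.
\]

\subsection*{A.1\quad The half bid}

Fix a report profile with revenue $R$, an agent $h$, a box $B$, and a number $b$
with $0<b<y_B$. Put $p:=p_h^B$. In the \emph{half bid}, agent $h$ reports
probability $p/2$ on $B$ and, in RWSP, value $b$ on $B$. All of its other
reports are zero.

\medskip\noindent\textbf{Lemma A.1.} \emph{If $pb/2>R/d$, then the half bid
gives $h$ utility at least $pb/2$.}

\medskip\noindent\emph{Proof.}
The symbols $\widehat q_j$ and $y_j$ refer to the original profile.

\emph{The price.} We claim that the new price $y'$ of $B$ lies in $[b,y_B]$, and
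that as reader $h$ would receive exactly $y'$ when $B$ is executed. In RW this
is immediate. In RWSP, the two largest value reports of the other agents on $B$
satisfy $s_1\ge y_B\ge s_2$ (take $s_2=0$ if there is only one). Since $b<s_1$,
agent $h$ is not the writer. The new price is $y'=\max\{b,s_2\}\in[b,y_B]$.

\emph{The position.} The first box has the largest index and is charged with
$D_j=1$. By (INDEX), every original index is therefore at most $R/d$. Zero
reports raise neither an adopted probability nor a price, so the boxes other
than $B$ still have index at most $R/d$. On $B$,
\[
  z(p/2,y')\ \ge\ pb/2\ >\ R/d\ \ge\ z(\widehat q_B,y_B)\ \ge\ z(\widehat q_B,y').
\]
Hence $p/2>\widehat q_B$, so $h$ is the reader of $B$, and $B$ is strictly
first.

\emph{The utility.} Box $B$ contributes $py'-py'/2\ge pb/2$. On any other box,
$h$ is the reader only if the charge is zero, and in RWSP it is the writer only
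if the price is zero. The other boxes thus contribute nonnegatively.
\hfill$\square$

\subsection*{A.2\quad Proof of Theorem 1}

Recall that $V_i=\max_jp_i^j\overline v_j$ and
$V=\max_j\overline p_j\overline v_j$.

\emph{The benchmark.} Consider an outcome satisfying dynamic NBR, with box $j$
at position $t$. Transfers cancel, so $\sum_iU_{i,t}$ is at most
$\delta^{t-1}\overline v_j$ if $j$ succeeds and is zero otherwise. Its
expectation under any $\nu\in\mathcal P$ is at most $\delta^{t-1}V$. By (CERT),
\[
  \OPT\le GV. \tag{A.1}
\]
If $V=0$ we are done. Otherwise every $V_i$ is positive, because beliefs are
positive.

\emph{A competitor with low utility.} Apply $(\mathrm{PC}\text{-}K)$ to a box
attaining $V$. This gives a set $H$ of $K$ agents with $V_i\ge\alpha V$. By
(PRICE), $e_{ij}\ge0$ and $\sum_ie_{ij}=v_{w(j)}^j\le\overline v_j$. Drop the
charges and the factors $1-p_i^k$ from (UTIL), and use
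$p_i^j/V_i\le1/\overline v_j$:
\[
  \sum_{i\in H}\frac{u_i}{V_i}
  \ \le\ \sum_{j:\,\overline v_j>0}\delta^{t(j)-1}
         \sum_{i\in H}\frac{e_{ij}}{\overline v_j}
  \ \le\ G\ <\ \frac1d. \tag{A.2}
\]
Since $K\ge2/(\beta d)$, some $h\in H$ has $u_h<\beta V_h/2$.

\emph{The revenue.} Let $B$ attain $V_h$, so that $p_h^By_B\ge\beta V_h$ by
(PRICE). If $R/d<\beta V_h/2$, then any $b$ just below $y_B$ satisfies
$p_h^Bb/2>\max\{u_h,R/d\}$. By Lemma~A.1 the half bid is then profitable,
contradicting equilibrium. Therefore
\[
  R\ \ge\ \frac{\beta d}{2}V_h\ \ge\ \frac{\alpha\beta d}{2}V.
\]
Now (A.1) and $G<1/d$ give the theorem. \hfill$\square$

\subsection*{A.3\quad Two remarks on the hypotheses}

\emph{SNWP's depth for RW.} Their depth is at least $L+1$, for an integer $L$
with $\delta^L\le d/2$. Among $L+1$ competitors, some $h$ reads no box in the
first $L$ positions. For this agent alone, the sum in (A.2) starts at position
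$L+1$ and gives $u_h/V_h<\delta^L/d\le1/2$. The rest of the proof is unchanged.

\medskip\noindent
\emph{Interior reports.} As in SNWP's revenue proofs, deviations may use
probability zero. Theorem~1 also holds if all probability reports are confined
to $(0,1)$. Replace the zero probabilities of the half bid by an $\eta>0$ below
all of $h$'s current probability reports. No index outside $B$ rises, and the
added charges total at most $\eta\sum_jy_j$. The strict gain survives for small
$\eta$.

\section*{Appendix B: Dynamic NBR Membership}

\textbf{Proposition B.1.} \emph{A pure equilibrium of RW or RWSP where
\textup{(PRICE)} holds has an outcome satisfying dynamic NBR.}

\medskip\noindent\emph{Proof.}
Revenue is a sum of nonnegative advance charges. Reporting zero everywhere gives
nonnegative utility, as in Lemma~A.1, so $u_i\ge0$ for all $i$. For the box $j$
at position $t$, let $\nu^t\in\mathcal P$ assign probability $\overline p_j$ to
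$j$ and $\underline p_k$ to each other box $k$. The event that $j$ is the first
success is at least as likely under $\nu^t$ as under any agent's belief. Since
$e_{ij}\ge0$ and $u_i\ge0$, we get $c_i\le\sum_t\mathbb E_{\nu^t}[U_{i,t}]$.
Summing over $i$ gives (CERT). \hfill$\square$

\section*{Appendix C: Mixed Revenue}

\textbf{Proposition C.1.} \emph{Assume $(\mathrm{PC}\text{-}K)$ with
$K\ge4/(\beta d)$. At a mixed equilibrium of RW or RWSP where \textup{(PRICE)}
holds almost surely,}
\[
  \mathbb E[R]\ge\frac{\alpha\beta d}{8}V
  \ge\frac{\alpha\beta(1-\delta)^2}{8}\OPT.
\]

\noindent\emph{Proof.}
We may assume $V>0$. Taking expectations in (A.2) gives an $h\in H$ with
$\mathbb E[u_h]\le\beta V_h/4$. Let $B$ attain $V_h$, put $p=p_h^B$, and fix
$0<b<\beta\overline v_B$. The half bid with these parameters does not depend on
the realized reports, and $b<y_B$ almost surely.

The half bid can give negative utility only if $h$ reads $B$ and another box is
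first. The charge is then at most $z(p/2,y')$, which is at most that other box's
index and hence at most $R/d$. So the half bid always earns at least $-R/d$, and
by Lemma~A.1 it earns at least $pb/2$ when $pb/2>R/d$. In every case it earns at
least $pb/2-2R/d$. Take expectations, apply the equilibrium condition, and let
$b\uparrow\beta\overline v_B$:
\[
  \frac{\beta V_h}{4}\ \ge\ \mathbb E[u_h]\ \ge\
  \frac{\beta V_h}{2}-\frac{2\,\mathbb E[R]}{d}.
\]
The claim follows from $V_h\ge\alpha V$, (A.1), and $G<1/d$. \hfill$\square$

\end{document}
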